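# A short proof that the Chinese remainder problem is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campercholi, Castaño and Zigarán proved that it is coNP-complete to decide whether a tuple of congruences of a finite algebra satisfies the Chinese Remainder Theorem. We give a reduction from 3-colourability whose correctness takes two short arguments and no lemmas. The idea is to put the pairwise intersections of the congruences into the tuple, which removes any need to analyse their joins. In a separate section we give a short proof of their classification for varieties generated by a two-element algebra, and settle the case of semilattices, which they left open.

## 1. The problem and the results

Let $\theta_1,\dots,\theta_k$ be congruences of an algebra $\mathbf A$ with universe $A$. The join $\theta_i\vee\theta_j$ is the transitive closure of $\theta_i\cup\theta_j$, and is again a congruence. A *system* is a tuple $(a_1,\dots,a_k)\in A^k$ such that
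$$a_i\mathrel{(\theta_i\vee\theta_j)}a_j\qquad\text{for all } i,j.$$
A *solution* of the system is an element $a\in A$ with $a\mathrel{\theta_i}a_i$ for all $i$. We call $(\theta_1,\dots,\theta_k)$ a *Chinese remainder tuple*, or *CR tuple*, if every system has a solution.

The problem **CRT** asks whether a given tuple of congruences of a given finite algebra is a CR tuple. Operations and relations are given by tables, and all hardness statements refer to polynomial-time many-one reductions. A set is an algebra with no operations, and its congruences are all its equivalence relations.

The main theorem of Campercholi, Castaño and Zigarán [1, Theorem 3.1] is the following.

**Theorem 1.** *CRT is coNP-complete, even for algebras with no operations.*

**Previous work.** The only earlier proof known to me is the one in [1]. It reduces from a restricted form of 3SAT and proceeds through five claims. The same paper gives polynomial-time algorithms for vector spaces, distributive nearlattices and dual discriminator varieties. It uses these to classify CRT on every variety generated by a two-element algebra, except for semilattices (with or without bounds).

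Related problems are known to be hard in database theory. These include testing a join dependency (Maier, Sagiv and Yannakakis [7]) and testing whether a relation is the join of its binary projections (Gottlob [4]).

**What is new.** The main contribution is the simpler proof of Theorem 1 in Section 2. Its only external input is the NP-completeness of graph 3-colourability [3]. Section 3 compares it with the original proof and credits the ideas it reuses.

Section 4, which is not needed for Theorem 1, proves the classification with no exceptional case.

**Theorem 2.** *Let $\mathcal V$ be the variety generated by a two-element algebra $\mathbf B$ with finitely many basic operations. If every basic operation of $\mathbf B$ depends on at most one argument, then CRT restricted to $\mathcal V$ is coNP-complete. Otherwise it is in P. In particular, CRT for semilattices is in P.*

The semilattice case answers the question in [1, Section 5] and is, to my knowledge, new. The other cases are due to [1]. No result of [1] is used in our proofs.

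## 2. Proof of Theorem 1

**Membership in coNP.** An unsolvable system certifies a negative answer. To check the certificate, compute the joins by transitive closure and try every element of $A$ as a solution.

**The reduction.** Let $G$ be a graph with vertex set $V$. By adding isolated vertices, assume $|V|\ge5$.

Let $A$ be the set of proper 3-colourings of at most four vertices of $G$. That is, an element of $A$ is a map $a\colon D\to\{1,2,3\}$, with $D\subseteq V$ and $|D|\le4$, that gives different colours to adjacent vertices of $D$. For $v\in V$ define
$$a\mathrel{\theta_v}b\iff a=b,\ \text{ or }\ a(v)\text{ and }b(v)\text{ are both defined and equal.}$$
This is an equivalence relation. It has one class for each colour of $v$, and each element undefined at $v$ is alone in its class.

The instance of CRT is the set $A$ with the tuple of all relations
$$\theta_{uv}:=\theta_u\cap\theta_v,\qquad (u,v)\in V^2.$$
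The tuple includes $\theta_{vv}=\theta_v$. Since $|A|=O(|V|^4)$, the instance can be built in polynomial time.

**If $G$ is 3-colourable, then some system has no solution.** Let $c$ be a proper 3-colouring of $G$, and put $a_{uv}:=c|_{\{u,v\}}$. This is a system, because for all $u,v,x,y\in V$,
$$a_{uv}\ \mathrel{\theta_{uv}}\ c|_{\{u,v,x,y\}}\ \mathrel{\theta_{xy}}\ a_{xy}.$$
A solution would be $\theta_v$-related to $c|_{\{v\}}$ for every $v$, and hence defined at every vertex. No element of $A$ is, since $|V|\ge5$.

**If $G$ is not 3-colourable, then every system has a solution.** Let $(a_{uv})$ be a system, and write $a_v:=a_{vv}$. Since $\theta_{uv}\vee\theta_u=\theta_u$ and $\theta_{uv}\vee\theta_v=\theta_v$, the definition of a system gives
$$a_u\ \mathrel{\theta_u}\ a_{uv}\ \mathrel{\theta_v}\ a_v\qquad\text{for all }u,v\in V.\tag{1}$$

Suppose that each $a_v$ is defined at $v$, and put $c(v):=a_v(v)$. For every edge $uv$, (1) gives
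$$c(u)=a_{uv}(u)\ne a_{uv}(v)=c(v).$$
So $c$ is a proper 3-colouring of $G$, a contradiction.

Hence some $a_w$ is undefined at $w$, and is therefore alone in its $\theta_w$-class. Taking $u=w$ in (1) gives $a_w=a_{wv}\mathrel{\theta_v}a_v$ for every $v$. Using (1) again, for all $u,v$ we have
$$a_w\mathrel{\theta_u}a_u\mathrel{\theta_u}a_{uv}\qquad\text{and}\qquad a_w\mathrel{\theta_v}a_v\mathrel{\theta_v}a_{uv}.$$
So $a_w\mathrel{\theta_{uv}}a_{uv}$, and $a_w$ is a solution.

Thus $(\theta_{uv})$ is a CR tuple if and only if $G$ is not 3-colourable. ∎

As observed in [1], hardness for semigroups follows by giving $A$ the product $x\cdot y=x$, which preserves every equivalence relation.

## 3. Comparison with the earlier proof

Two ideas are retained from [1]. The universe consists of small partial solutions, and a partial solution that is undefined at a position is alone in its class for that position. Such singleton classes play the same role as the private padding values in the hardness proofs for join dependencies [4, 7].

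The difference lies in how one shows that systems not coming from a global solution are solvable. In both proofs, such a system has an entry $a_w$ that is alone in its $\theta_w$-class, and one wants $a_w$ to be a solution. In [1], the definition of a system gives only $a_w\mathrel{(\theta_w\vee\theta_v)}a_v$, and most of the work goes into improving this to $a_w\mathrel{\theta_v}a_v$. That takes three steps.

1. The source problem is restricted to 3SAT with three side conditions, including a lower bound on the occurrences of each variable. Its NP-completeness is left as an exercise.
2. Two properties of the transitive closures $\theta_i\vee\theta_j$ are needed (Claim 3). Their proofs are left to the reader.
3. Two counting arguments and a variable-by-variable comparison, which uses the occurrence condition, then give the improvement (Claim 4). This is written out for one representative case.

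Our tuple contains $\theta_w\cap\theta_v$, so the system itself supplies an element that links $a_w$ to $a_v$ in exactly two steps. This is (1). The first step cannot leave a singleton class, so the improvement is immediate, and all three steps above disappear. The only cost is a larger, still polynomial, instance.

Nor has any work been moved into the choice of source problem. The proof uses only that properness is a condition on pairs of vertices. For a CNF formula, read "clause" for "vertex", "literal of the clause" for "colour", and "no two chosen literals are complementary" for "proper". The same argument then reduces directly from unrestricted SAT.

## 4. Varieties generated by a two-element algebra

### 4.1 An algorithm

Write $a/\theta$ for the $\theta$-class of $a$. The following lemma is a prefix argument of the kind familiar from enumeration and from inverse constraint problems; compare [2, 6].

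**Lemma 3.** *The tuple $(\theta_1,\dots,\theta_k)$ fails to be a CR tuple if and only if there are $a,b\in A$ and $j\in\{2,\dots,k\}$ such that*

- (i) $a/\theta_1\cap\dots\cap a/\theta_{j-1}\cap b/\theta_j=\emptyset$, *and*
- (ii) *some system $(x_1,\dots,x_k)$ has $x_1=\dots=x_{j-1}=a$ and $x_j=b$.*

*Proof.* If (i) holds, a system as in (ii) has no solution.

Conversely, let $(a_1,\dots,a_k)$ be a system with no solution. Take the least $j$ with $\bigcap_{i\le j}a_i/\theta_i=\emptyset$; then $j\ge2$. Choose $a\in\bigcap_{i<j}a_i/\theta_i$ and put $b:=a_j$. Then (i) holds. Replacing the $i$-th entry of a system by an element of the same $\theta_i$-class gives another system. So replacing each of $a_1,\dots,a_{j-1}$ by $a$ gives (ii). ∎

There are fewer than $k|A|^2$ triples $(a,b,j)$, and (i) can be checked directly. So CRT is in P on any class of instances on which (ii) can be decided in polynomial time.

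**Proposition 4.** *CRT is in P for semilattices, and for vector spaces over $\mathbb F_2$.*

*Proof.* We decide (ii) in each case.

*Semilattices.* We use the standard arc consistency algorithm for constraints preserved by a semilattice operation [5]. Start with $D_i=\{a\}$ for $i<j$, $D_j=\{b\}$, and $D_i=A$ for $i>j$. Whenever there are indices $i,l$ and an element $x\in D_i$ that is $(\theta_i\vee\theta_l)$-related to no element of $D_l$, delete $x$ from $D_i$. This stops after at most $k|A|$ deletions.

A system as in (ii) satisfies $x_i\in D_i$ for all $i$ at the start. This stays true after each deletion, since $x_i$ is related to $x_l\in D_l$. So if some $D_i$ becomes empty, then (ii) fails.

Otherwise, let $x_i$ be the semilattice product of all elements of the final set $D_i$. No deletion is possible, so for all $i,l$ the sets $D_i$ and $D_l$ have the same image in the quotient semilattice $\mathbf A/(\theta_i\vee\theta_l)$. A semilattice product depends only on the set of its factors, so $x_i$ and $x_l$ also have the same image. Thus $(x_1,\dots,x_k)$ is a system. Its first $j$ entries are the prescribed ones because $D_1,\dots,D_j$ are singletons. So (ii) holds.

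*Vector spaces.* Each $\theta_i$ is congruence modulo the subspace $W_i:=0/\theta_i$. Condition (ii) asks for $x_1,\dots,x_k$ with
$$x_1=\dots=x_{j-1}=a,\qquad x_j=b,\qquad x_i-x_l\in W_i+W_l\quad\text{for all }i,l.$$
Since $A$ is listed explicitly, we can find a basis of $A$ and linear equations defining each $W_i+W_l$ in polynomial time. Gaussian elimination then decides (ii). ∎

### 4.2 Proof of Theorem 2

Take the universe of $\mathbf B$ to be $\{0,1\}$. As in [1], we rely on Post's classification of clones on two elements [8]. We need only the following consequence.

> If an algebra on $\{0,1\}$ has a basic operation that depends on at least two arguments, then one of the following is a term operation: $x\wedge y$, $\ x\vee y$, the majority of $x,y,z$, or $x+y+z \bmod 2$.

**The tractable case.** Suppose some basic operation depends on at least two arguments. Fix a term $t(x,y,z)$ that defines one of these four operations on $\mathbf B$; in the first two cases $z$ is a dummy variable.

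Given an instance with $\mathbf A\in\mathcal V$, choose $e\in A$ and put $x*y:=t(x,y,e)$. The table of $*$ can be computed in polynomial time, and every congruence of $\mathbf A$ is a congruence of $(A,*)$. Being a CR tuple depends only on the equivalence relations, so we may replace $\mathbf A$ by $(A,*)$.

In the first three cases, fixing $z\in\{0,1\}$ turns $t$ into $\wedge$ or $\vee$. Hence the idempotent, commutative and associative laws for $(x,y)\mapsto t(x,y,z)$, with $z$ as an extra variable, are identities of $\mathbf B$. They therefore hold in $\mathbf A$, and $(A,*)$ is a semilattice.

In the fourth case, the same reasoning shows that $*$ is commutative and associative, with $x*e=x$ and $x*x=e$. So $(A,*)$ is a vector space over $\mathbb F_2$ with zero $e$.

In all four cases Proposition 4 applies.

**The hard case.** Now each basic operation of $\mathbf B$ is a constant, a projection or a negated projection. Membership in coNP follows from Theorem 1. For hardness we reduce from CRT for sets, using the doubling construction of [1].

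Given equivalence relations $\theta_1,\dots,\theta_k$ on a nonempty set $A$, choose $e\in A$. Make $A\times\{0,1\}$ into an algebra in the language of $\mathbf B$ as follows. Interpret the constant $\varepsilon\in\{0,1\}$ as $(e,\varepsilon)$, projections as projections, and negation as $(a,\varepsilon)\mapsto(a,1-\varepsilon)$.

This algebra lies in $\mathcal V$ because it embeds in $\mathbf B^A$. Indeed, identify $\{0,1\}^A$ with the power set of $A$, send $(a,0)$ to $\{a\}\setminus\{e\}$, and send $(a,1)$ to the complement of that set.

Let $(a,\varepsilon)\mathrel{\theta_i'}(b,\delta)$ mean that $a\mathrel{\theta_i}b$ and $\varepsilon=\delta$. These relations are congruences. Their joins do not connect the two copies of $A$, so every system for $(\theta_i')$ lies within one copy. On each copy the relations $\theta_i'$ are just the relations $\theta_i$. Hence $(\theta_i')$ is a CR tuple if and only if $(\theta_i)$ is, and Theorem 1 gives coNP-hardness. ∎
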